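\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\def\Cset{\mathbb{C}}
\def\Rset{\mathbb{R}}
\def\Zset{\mathbb{Z}}
\def\Sset{\mathbb{S}}
\def\C{\mathscr{C}}
\def\D{\mathscr{D}}
\def\E{\mathscr{E}}
\def\id{\mathrm{id}}
\def\epsilon{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Chaos in Duffing oscillators]{Chaos and nonintegrability of periodically forced Duffing oscillators for all amplitudes and frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Duffing oscillator $\ddot x+\alpha x+x^3=f(\omega t)$ has transverse homoclinic orbits at arbitrarily high energies whenever $f$ is a nonconstant trigonometric polynomial. No condition is imposed on $\alpha$, on the frequency or on the size of $f$. Hence the system has positive topological entropy and is not real-meromorphically integrable in the Bogoyavlenskij sense. Both properties survive weak damping. In the complex domain the Poincar\'e map of a high resonance converges to a composition of logarithmic kicks. We show that the singularities of this limit cannot be confined, and that this forces separatrices to split either at the resonance itself or at a secondary one.
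\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the forced Duffing oscillator
\begin{equation}
\dot x_1=x_2,\quad \dot x_2=-\alpha x_1-x_1^3+f(\theta)-\delta x_2,\quad \dot\theta=\omega,
\qquad (x,\theta)\in\Rset^2\times\Sset^1,
\label{eqn:sys}
\end{equation}
where $\alpha,\delta\in\Rset$ and $\omega>0$. Its energy is $H=\frac12x_2^2+\frac12\alpha x_1^2+\frac14x_1^4$. Our only assumption is the following.
\begin{enumerate}
\item[\bf(A)] $f$ is a real trigonometric polynomial of degree $N\ge1$.
\end{enumerate}

\begin{dfn}[Bogoyavlenskij \cite{B98}]
An $n$-dimensional system is \emph{integrable} if, for some $k\ge1$, it has $k$ commuting vector fields, its own among them, and $n-k$ common first integrals of these fields, both families being independent almost everywhere. It is \emph{real-meromorphically integrable} if all of them are locally quotients of real-analytic functions.
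\end{dfn}

The system \eqref{eqn:sys} is a standard example of chaos, but the classical proofs are perturbative. For $\alpha<0$ and weak forcing, Melnikov's method gives transverse homoclinic orbits \cite{GH83,H79}. Morales-Ruiz \cite{M02} related this method to differential Galois theory. Yagasaki \cite{Y22} proved that a nonconstant Melnikov function excludes real-meromorphic integrability near the unperturbed separatrix, for an enlarged system in which the forcing amplitude is a state variable. The theorems reviewed in \cite{MY22} likewise concern integrals and symmetries that depend regularly on a small parameter. They do not decide whether a given oscillator is integrable.

For rapid forcing and near resonances there are asymptotic formulas for the exponentially small splitting of separatrices \cite{BFGS12,G12}. To conclude chaos from them one has to know that a certain constant is nonzero. For the forced pendulum, chaos is known for generic forcing \cite{BST02}, and there are computer-assisted proofs \cite{CLP26}. For maps there is a nonperturbative tool: by Ushiki's theorem \cite{U80}, an automorphism of $\Cset^2$ has no saddle connection. See \cite{O24} for its use with the standard map. It does not apply to \eqref{eqn:sys}, whose solutions have movable singularities.

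Our main result requires no small parameter.

\begin{thm}
\label{thm:main}
Assume {\rm(A)} and let $\delta=0$. For all $\alpha\in\Rset$, $\omega>0$ and $H_0\in\Rset$, the system \eqref{eqn:sys} has a hyperbolic periodic orbit with a transverse homoclinic orbit, both contained in the region $H>H_0$.
\end{thm}

\begin{cor}
\label{cor:main}
For all $\alpha,\omega,H_0$ and $f$ as above there is $\delta_0>0$ such that the following holds for $|\delta|<\delta_0$. The region $H>H_0$ contains a horseshoe of \eqref{eqn:sys}, and hence a compact invariant set of positive topological entropy. On any connected neighborhood of the horseshoe, every real-meromorphic first integral is constant, and every real-meromorphic commuting vector field is a constant multiple of that of \eqref{eqn:sys}. In particular, \eqref{eqn:sys} is not real-meromorphically integrable.
\end{cor}

\begin{rmk}\
\begin{enumerate}
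\item[(i)] For constant $f$ and $\delta=0$ the system is integrable. Thus, among undamped oscillators \eqref{eqn:sys} with finite Fourier series, only the autonomous ones are integrable.
\item[(ii)] The proof gives no lower bound for $\delta_0$ or for the entropy. It does not cover the opposite sign of the cubic term.
\end{enumerate}
\end{rmk}

We study orbits that oscillate $m$ times in one forcing period, and let $m\to\infty$. Following Lazutkin \cite{L05} (see also \cite{G99}), we continue the separatrices of this resonance into the complex domain. There the Poincar\'e map converges to a composition of shears and logarithmic kicks. The kicks are complex counterparts of the jumps of an adiabatic invariant at a separatrix \cite{CET86,N86}. If the real separatrices do not split, the limit map has an invariant curve carrying a parabolic germ. An argument in the spirit of singularity confinement \cite{GRP91} shows that the horn maps of this germ are nontrivial. This produces a secondary resonance near the real separatrix. Its limit map is an automorphism of $\Cset^2$, so its separatrices must split.

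Section~2 collects the general tools. Section~3 gives a criterion for splitting and computes the limit map. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~4, and Section~5 contains examples.

\section{Fundamental Theories}

Convergence of holomorphic maps on an open set always means locally uniform convergence. It includes the statement that each compact subset eventually lies in their domains. We call $\Im\zeta$ the \emph{height} of $\zeta$.

\subsection{Saddles of area-preserving maps}
Let $O$ be a saddle, with positive multipliers, of a real-analytic area-preserving map $P$. By Moser's theorem \cite{M56} there are analytic coordinates in which the area form is $\pm d\xi_1\wedge d\xi_2$ and
\begin{equation}
P(\xi_1,\xi_2)=(e^{\mu(I)}\xi_1,e^{-\mu(I)}\xi_2),\qquad I=\xi_1\xi_2,\quad \mu(0)>0.
\label{eqn:moser}
\end{equation}
The next fact goes back to \cite{CR80}.

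\begin{lem}
\label{lem:odd}
Let analytic arcs $\gamma$ and $\gamma'$ cross $W^s(O)$ and $W^u(O)$, respectively, from one side to the other. Then $P^k(\gamma)$ meets $\gamma'$ transversely for large $k$.
\end{lem}

\begin{proof}
We may assume that the crossing points lie on the positive half-axes. The arcs contain pieces $\xi_2=r_2(I)$ and $\xi_1=r_1(I)$, $I>0$, where $r_j$ are Puiseux series with $r_j(0)>0$. Intersections correspond to zeros of $\log I+k\mu(I)-\log(r_1r_2)$. There is a zero with $I\asymp e^{-k\mu(0)}$, and the derivative there is $(1+o(1))/I$.
\end{proof}

\subsection{Parabolic germs}
\label{sec:par}
Let $F_*(z)=z+cz^2+\cdots$ with $c\ne0$, and fix a small closed disc about $0$. We recall the following facts \cite{IY08,Mi06}. For large $C$ there are holomorphic maps $\Psi^\pm$ from $\{\pm\Re\tau>C\}\cup\{|\Im\tau|>C\}$ to the punctured disc with
\[
\Psi^\pm(\tau+1)=F_*(\Psi^\pm(\tau)).
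\]
They map the half-planes $\pm\Re\tau>C$ injectively onto the attracting and repelling petals, on which $\Psi^\pm\sim-1/(c\tau)$ as $\Re\tau\to\pm\infty$. Every nonzero backward orbit that stays in the disc enters the repelling petal. For large $|\Im\tau|$ we have $\Psi^-=\Psi^+\circ\chi_*$. The two maps $\chi_*$, defined on an upper and a lower half-plane, are the \emph{horn maps}. They commute with $\tau\mapsto\tau+1$, and $\chi_*'\to1$ as $|\Im\tau|\to\infty$.

We also need a parabolic version of Ushiki's argument \cite{U80}.

\begin{lem}
\label{lem:ush}
Let an automorphism of $\Cset^2$ preserve a germ of a smooth holomorphic curve, and let its restriction to the germ have multiplier $1$. Then the restriction is the identity.
\end{lem}

\begin{proof}
The germs of smooth curves in $\Cset^2$, with the sheaf topology, form a Riemann surface on which the automorphism acts. The component containing our germ is invariant. It is noncompact, since it is immersed in $\Cset^2$, so its universal cover is a disc or $\Cset$. An automorphism of either with a fixed point of multiplier $1$ is the identity.
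\end{proof}

\subsection{Near-identity maps}
Let $P_n=\id+\eta_n(\mathcal V+o(1))$ be holomorphic maps, with $\eta_n\downarrow0$. As in Euler's method, $P_n^{[t/\eta_n]}$ converges to the time-$t$ flow of $\mathcal V$. A saddle of $\mathcal V$ is a limit of saddles of $P_n$. Their holomorphic local invariant manifolds converge, as one sees by considering $P_n^{[1/\eta_n]}$.

\begin{lem}
\label{lem:ext}
Let $\mathcal V(\zeta,p)=(p,v(\zeta)v'(\zeta))$ on $\Cset^2$, where $v$ is entire with a real period. Assume that $v\neq0$ and $\Im(v'/v)<0$ for $\Im\zeta\ge b$. Suppose that holomorphic functions $w_n$ with $P_n$-invariant graphs converge to $v$ on a strip $a<\Im\zeta<b$. Then they continue analytically so as to converge to $v$ on $\Im\zeta>a$.
\end{lem}

\begin{proof}
Suppose that the supremum $b^*$ of the heights up to which this holds is finite. Consider the solution of $\dot\zeta=v(\zeta)$ through a point $\zeta_0$ of height $b^*$. If $\Im\dot\zeta=0$ there, then $\Im\ddot\zeta=v^2\Im(v'/v)<0$. So in all cases the solution immediately descends below $b^*$, in forward or in backward time. Let $\zeta_1$ be its position at such a small time $t$.

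The map $P_n^{-[t/\eta_n]}$ carries the graph of $w_n$ near $\zeta_1$ to the graph of a function $\tilde w_n\to v$ on a disc centered at $\zeta_0$. By invariance, $\tilde w_n=w_n$ near those points of the descending arc which lie in the disc. Since $v$ is periodic, the discs can be given a common radius. By the identity theorem the functions $w_n$ and $\tilde w_n$ patch together, and their graphs remain invariant. This contradicts the choice of $b^*$.
\end{proof}

\section{Preliminaries}

\subsection{Resonant sequences}
The criterion proved here will be used twice. We suppress the index of a sequence.

Let $M$ be a sequence of real-analytic exact area-preserving embeddings of an annulus into a cylinder, lifted to the universal cover. Let $D$ be the deck transformation and put $P=D^{-1}M^q$, where the integer $q\geq1$ may vary along the sequence. Let $(\zeta,J)$ be real-analytic coordinates on the cover such that $M^q$ is defined for $|J|<\frac12$. Write $X=e^{-2\pi i\zeta}$.

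\begin{dfn}
The sequence is \emph{resonant} if there are numbers $R\to\infty$ such that the analytic continuations of $M$, $P$ and the area form along the imaginary $\zeta$-axis have the following properties.
\begin{enumerate}
\item[(R1)] If $R-|b|\to\infty$, then in the coordinates $(\zeta-ib,J)$ we have
\[
M\to(\zeta+1+\varkappa J,J),\qquad P\to(\zeta+J,J)\quad\text{on }\Cset^2,
\]
and the area form, suitably normalized, tends to $d\zeta\wedge dJ$. Here $\varkappa$ is a constant.
\item[(R2)] In the coordinates $(\zeta-iR,J)$, the maps $M$ and $P$ converge to maps $M_*$ and $P_*$ on a set $\{\Im\zeta<-C,\ |J|<1\}$. For some $c\neq0$,
\[
P_*=(\zeta+J+O(X),\ J+cX+o(X)),
\]
where $o(X)$ refers to $(X,J)\to0$.
\end{enumerate}
\end{dfn}

We replace $J$ by the displacement $p=\zeta\circ P-\zeta$. For $L$ large this is a coordinate near $p=0$ at all heights $|\Im\zeta|\le R-L$.

\begin{prop}
\label{prop:crit}
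Suppose that no map of a resonant sequence has a transverse homoclinic orbit, and fix $K\ge3$. After passing to a subsequence and translating $\zeta$ by a real constant, there is a real holomorphic function $w$ on $\{|\Re\zeta|<K,\ |\Im\zeta|<R-L\}$, with $L$ fixed, such that the curve $\C=\{p=w(\zeta)\}$ is invariant under $P$ and $M^2$. Moreover:
\begin{enumerate}
\item[(i)] $w/\eta\to\sin\pi\zeta$ for some $\eta\downarrow0$. The zeros of $w$ near the integers $k$ give saddles $O_k$ of $P$, and $M(O_k)=O_{k+1}$.
\item[(ii)] If $b\to\infty$ and $R-b\to\infty$, then $w(ib)\to0$ and $w(\zeta+ib)/w(ib)\to e^{-\pi i\zeta}$.
\item[(iii)] $w(\zeta+iR)\to w_*(\zeta)$, where $|w_*|\asymp|X|^{1/2}$. The limit curve $J=w_*+O(X)$ is invariant under $P_*$ and $M_*^2$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: identities.} Write
\[
P(\zeta,p)=(\zeta+p,\ p+\Lambda(\zeta,p)),\qquad g(\zeta)=\Lambda(\zeta,0).
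\]
By (R2), $g(\zeta+iR)\to g_*=cX(1+o(1))$. The following estimates hold locally uniformly around any heights $b$ as in (R1). There $\Lambda\to0$. Area preservation at $p=0$ gives $\partial_p\Lambda(\zeta,0)=g'+O(g)$, so
\begin{equation}
\Lambda=g+O\big(|p|(|g|+|g'|)\big)+o(p^2).
\label{eqn:Lam}
\end{equation}

Let $\vartheta$ be a primitive of the area form, and let $\gamma$ and $\gamma'$ be paths from a point $z$ to $Mz$ and to $Pz$. Then
\begin{equation}
\int_{P\gamma}\vartheta-\int_\gamma\vartheta=\int_{M\gamma'}\vartheta-\int_{\gamma'}\vartheta.
\label{eqn:flux}
\end{equation}
Indeed, the difference of the two sides is an integral over a closed curve, so it does not depend on the primitive. For real $z$ choose $\vartheta$ with $M^*\vartheta-\vartheta=dS$, both $\vartheta$ and $S$ being $D$-invariant. The difference is then $S(M^qz)-S(Pz)=0$. For complex $z$ it vanishes by analytic continuation.

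Take $z=(\zeta,0)$, so that $Pz=(\zeta,g(\zeta))$, and let $\zeta'=\zeta+1+o(1)$ be the first coordinate of $Mz$. Since $MP=PM$, we have $p(Mz)=O(g(\zeta))$ and
\[
\Lambda(Mz)=p(MPz)-p(Mz)=(1+o(1))g(\zeta).
\]
Now apply \eqref{eqn:flux} with $\vartheta=p(1+o(1))\,d\zeta$. Let $\gamma'$ be vertical, and let $\gamma$ run along $p=0$ to $\zeta'$ and then vertically. The vertical pieces and their images contribute $O(g^2)$. We obtain
\begin{equation}
g(\zeta')=(1+o(1))g(\zeta),\qquad \int_\zeta^{\zeta'}g\,d\zeta=o\Big(\sup_{[\zeta,\zeta']}|g|\Big).
\label{eqn:per}
\end{equation}
Thus bounds for $g$ propagate horizontally. Moreover, every limit of normalized translates of $g$ at such heights is $1$-periodic with mean zero.

\emph{Step 2: the shape of $g$.} Let $\rho(b)$ be the maximum of $|g|$ on $\{|\Re\zeta|\le1,\ |\Im\zeta|\le b\}$. We claim that, for $L$ large and late terms of the sequence,
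\begin{equation}
\rho(b+1)\le e^{3\pi}\rho(b)\quad\text{for all integers }0\le b\le R-L.
\label{eqn:dbl}
\end{equation}
When $R-b$ is large and bounded, this follows from the form of $g_*$, because $g\to0$ when the distance from $\pm R$ tends to infinity. So if the claim fails, the largest exception $b$ satisfies $R-b\to\infty$.

The maximum $\rho(b+1)$ is attained at a bounded distance from height $b+1$ or its negative. Otherwise, centering at the maximum point, we would get a nonzero bounded entire function of mean zero. Hence a subsequence of $g(\zeta+ib)/\rho(b+1)$ converges to a nonzero periodic entire function of mean zero. By \eqref{eqn:dbl} at the greater heights, it grows at most like $e^{3\pi|\Im\zeta|}$. If $b\to\infty$, it is also bounded in the lower half-plane, so it is a multiple of $X$. If $b$ is bounded, it is a translate of a real first harmonic. In both cases $\limsup\rho(b+1)/\rho(b)\le e^{2\pi}$, a contradiction.

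Given \eqref{eqn:dbl}, the same argument identifies the limits for every sequence $b$. After a real translation, and along subsequences,
\begin{equation}
\begin{aligned}
&g/\eta^2\to\tfrac\pi2\sin2\pi\zeta,&&\eta^2=2\rho(0)/\pi,\\
&g(\zeta+ib)/\rho(b)\to c'X,\quad |c'|=1,&&\text{if }b\to\infty,\ R-b\to\infty.
\end{aligned}
\label{eqn:shape}
\end{equation}
Rescale $p$ by $\eta$ in the first case and by $\rho(b)^{1/2}$ in the second. By \eqref{eqn:Lam}, $P$ becomes a near-identity map as in Section~2.3, whose limit field is $(p,\frac\pi2\sin2\pi\zeta)$ or $(p,c'X)$. Since $p\circ M=(1+o(1))p+O(\Lambda)$, the rescaled map $M$ tends to $(\zeta+1,p)$.

\emph{Step 3: the real separatrices.} In the first scaling, $P$ has saddles $O_k\to(k,0)$ with $M(O_k)=O_{k+1}$. Their unstable and stable curves are graphs $w_k^u$ and $w_k^s$ over complex neighborhoods of $[k-\frac34,k+\frac34]$. These converge to $(-1)^k\sin\pi\zeta$ and $-(-1)^k\sin\pi\zeta$, respectively.

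Suppose that $w_0^u\not\equiv w_1^s$. Apply \eqref{eqn:flux} with $z=O_0$ and $\gamma'$ constant. Let $\gamma$ follow $w_0^u$ to $\zeta=\frac12$, move vertically to $w_1^s$, and follow it to $O_1$. We find that the signed area between the graphs, from the vertical segment to its image, is zero. So $w_0^u-w_1^s$ changes sign. The curves $W^u(O_1)$ and $W^s(O_2)$ then also cross. By Lemma~\ref{lem:odd}, $W^u(O_0)$ meets $W^s(O_2)$ transversely. Applying powers of $M^2$ gives a transverse heteroclinic cycle in the annulus. The $\lambda$-lemma then gives a transverse homoclinic orbit, contrary to hypothesis.

Hence $w_0^u\equiv w_1^s$, and likewise $w_0^u\equiv w_{-1}^s$. So the $w_k^u$ with even $k$ and the $w_k^s$ with odd $k$ patch together near the real axis. Undoing the scaling, we get a function $w$ satisfying (i), whose graph is invariant under $P$ and $M^2$.

\emph{Step 4: continuation.} Let $b\le R-L$ be the largest integer such that $w$ continues to $\{|\Re\zeta|<K,\ |\Im\zeta|<b\}$ and satisfies
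\begin{equation}
|\pi w^2-ig|\le\tfrac14|g|\quad\text{for }1\le\Im\zeta<b.
\label{eqn:good}
\end{equation}
Lemma~\ref{lem:ext} with $v=\sin\pi\zeta$ shows that $b\to\infty$.

Suppose that $R-b\to\infty$ along a subsequence. Extend $w$ horizontally by means of $M^{\pm2}$. By \eqref{eqn:shape} and \eqref{eqn:good}, a subsequence of $w(\zeta+ib)/\rho(b)^{1/2}$ converges on $\Im\zeta<0$ to some $v$. Invariance gives $vv'=c'X$, so $\pi v^2-ic'X$ is constant. The constant is zero by \eqref{eqn:good}. Thus $v$ is a nonzero multiple of $e^{-\pi i\zeta}$. By Lemma~\ref{lem:ext}, $w$ continues to height $b+1$ and satisfies \eqref{eqn:good} there, a contradiction.

So $R-b$ is bounded, and we enlarge $L$. The computation of $v$ just made proves (ii). Montel's theorem and \eqref{eqn:good} give (iii).
\end{proof}

\subsection{The frozen oscillator}
Let $V(x,s)=\frac14x^4-sx$. For real $s$ and $E>0$, the curve $\frac12y^2+V=E$ has a real oval with turning points $x_-<x_+$. Put
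\[
A(s,E)=\oint y\,dx,\qquad T=\partial_EA=\oint\frac{dx}{y},
\]
and continue these functions analytically. The function $A$ is even in $s$, and
\begin{equation}
A(\nu^3s,\nu^4E)=\nu^3A(s,E).
\label{eqn:hom}
\end{equation}
As a period of an elliptic curve, $T$ does not vanish while the curve is nonsingular. Define $E(s)$ by $A(s,E(s))=1$, and let
\[
T(s)=T(s,E(s)),\qquad T_0=T(0),\qquad Z(s)=\int\frac{ds}{sT(s)}=\frac{\log s}{T_0}+O(s^2).
\]

\begin{lem}
\label{lem:dom}
There is a bounded Jordan domain $\D\ni0$, symmetric in both axes, with four boundary points $\pm s_*,\pm\bar s_*$, called \emph{tips}, such that $s_*^2\notin\Rset$ and the following hold.
\begin{enumerate}
\item[(i)] $E(s)$ is holomorphic, and the curve is nonsingular, on $\bar\D$ minus the tips. At a tip, one of the turning points merges with a third root of $V=E$ at a nondegenerate critical point $x_c$ of $V$.
\item[(ii)] The minimum of $\Re Z$ on $\partial\D$ is attained exactly at the tips. On the two boundary arcs leaving a tip, $|\arg dZ|\le\pi/3$.
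\end{enumerate}
\end{lem}

\begin{proof}
Continue $a(E)=A(1,E)$ from large $E>0$ to the sector $0<\arg E<2\pi/3$, slit along $[0,E_*]$. Here $E_*=\frac34e^{i\pi/3}$ is the only critical value of $V(\cdot,1)$ in the closed sector. At infinity $a$ is asymptotic to a positive multiple of $E^{3/4}$.

The substitution $x=e^{-2\pi i/3}z$ turns the energy $re^{i\pi/3}$ into $-r$, and changes $y\,dx$ only by a sign. For $r>\frac34$ there is one root $z$ in each open quadrant. The turning points are those in the second and fourth quadrants. At $r=\frac34$ only the latter merges, with its conjugate.

We now follow $a$ along the boundary. On the positive axis it increases from a positive value $a_0$. On the ray $\arg E=2\pi/3$ we have $a(E)=iA(-i,|E|)$ by \eqref{eqn:hom}. The function $A(-i,\cdot)$ is real, and its derivative is positive because it never vanishes. At $E=0$ all periods of $y\,dx$ for $s=1$ are real. Indeed, the loops around the segments from $0$ to the other three roots generate the homology, and $x\mapsto e^{2\pi i/3}x$ permutes their periods up to sign. Hence $a$ maps the ray onto $i\Rset_+$, and
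\[
a\sim c_0e^{-i\pi/6}E,\qquad c_0>0,
\]
in the corner between the ray and the slit.

For $0<r<\frac34$ the real curve of energy $-r$ has exactly two real roots. Its period lattice is therefore generated by $T_1$ and $\frac12(T_1+iT_2)$, with $T_1,T_2>0$. So on each side of the slit $da/dr=\frac12(k_1T_1+ik_2T_2)$ with fixed integers $k_1,k_2$. On the side that starts from $a=0$ the initial direction is $e^{i\pi/6}$. Thus $\Re a$ and $\Im a$ increase strictly, and $a(E_*)$ lies in the open first quadrant. The other side differs from this one by the action of the real oval, which is real and nonzero. It joins $a(E_*)$ to $a_0$, with monotone real and imaginary parts.

The boundary is thus mapped to a simple curve in the closed first quadrant. So $a$ maps the slit sector conformally into that quadrant. By \eqref{eqn:hom}, $s=1/a(E)$ satisfies $A(s,s^{4/3}E)=1$. Reflecting the set of these $s$ in both axes, we obtain an unbounded domain satisfying (i), with $s_*=1/a(E_*)$.

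In this parametrization $dZ=-a^{-4/3}dE$. Along either side of the slit, directed away from $E_*$,
\[
\arg dZ=\tfrac\pi3-\tfrac43\arg a\in[-\tfrac\pi3,\tfrac\pi3].
\]
In the corner where $a\to0$ we have $Z\sim3c_0^{-1}e^{i\pi/6}a^{-1/3}$, so $\Re Z\to+\infty$. Intersecting the domain with a large disc gives $\D$.
\end{proof}

Rescaling $t$ and $x$ in \eqref{eqn:sys}, we may assume that $\omega=1$. For a large integer $m$ put
\[
\epsilon=\frac{2\pi}{mT_0},\qquad s(t)=\epsilon^3f(t),\qquad \zeta(t)=\zeta(t;m)=\frac1\epsilon\int_0^t\frac{dt}{T(s(t))}.
\]
The set $\D_m=\{t:s(t)\in\D\}$ is a periodic domain containing $\Rset$. Its upper boundary contains $4N$ tips $t_j$ in each period. Let $\zeta_j=\zeta(t_j)$ and $R=\min_j\Im\zeta_j$.

Regard $A$ as a function of $(t,E)$, and let $\varphi^\sigma$ be the flow of $Y=(\partial_EA,-\partial_tA)$. Near a tip we use $h=E-V(x_c,s)$ instead of $E$, and then $Y=(T,\Theta)$ with $\Theta=-\partial_tA(t,h)$. The standard expansion of a period at a node reads
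\begin{equation}
A=A_0(s,h)-\lambda^{-1}A_1(s,h)\,h\log h,\qquad \lambda^2=-3x_c^2,
\label{eqn:node}
\end{equation}
with $A_0,A_1$ holomorphic and $A_1(s,0)=1$. By \eqref{eqn:hom}, $A_0(s,0)$ is proportional to $s$. So the value $\Theta_j$ of $\Theta$ at $t_j$ is $-\dot s/s$, which tends to $iN$. The value $\lambda_j$ of $\lambda$ satisfies $\lambda_j^6=-27s(t_j)^2$, and therefore
\begin{equation}
\lambda_j\notin\Rset.
\label{eqn:nonreal}
\end{equation}
On level curves of $A$ near the tip we use the coordinate
\begin{equation}
\tilde\zeta=\frac1\epsilon\int_0^h\frac{dh}{\Theta}=\frac{h}{\epsilon\Theta_j}\big(1+O(|h\log h|+|A-1|)\big).
\label{eqn:til}
\end{equation}
It equals $\zeta-\zeta_j$ when $A=1$.

\begin{lem}
\label{lem:strip}
For large $m$, the function $\zeta$ maps $\{t\in\D_m:|\Im\zeta|<R\}$ conformally onto the strip $|\Im\zeta|<R$. Moreover, $R/m\to\infty$, $\zeta(t+2\pi)=\zeta(t)+m+o(1)$, and after a translation of time
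\[
\frac{\zeta_j-iR}{m}\to r_j,\qquad 0<r_1<\dots<r_{4N}<1,\qquad \frac{d(\zeta_j-\zeta_k)}{dm}\to r_j-r_k.
\]
\end{lem}

\begin{proof}
The increment over a period follows from $T(s)=T_0+O(s^2)$. Let $f_{-N}$ be the coefficient of $e^{-iNt}$ in $f$. In the upper half-plane, where $|s|$ is bounded below, we have $dt=\frac iN(1+o(1))\,ds/s$ and
\begin{equation}
\epsilon\zeta=\frac iN\Big(Z(s)-\frac{\log(\epsilon^3f_{-N})}{T_0}\Big)+o(1).
\label{eqn:zZ}
\end{equation}
This remains true for complex $m$ in a small sector about the positive axis. By Lemma~\ref{lem:dom}(ii), $\Im\zeta\ge R$ on the upper boundary of $\D_m$, and $R/m\to\infty$.

Since $\zeta'\ne0$, each component of the preimage of the strip covers the strip. By the maximum principle $\zeta$ is real only for real $t$, so there is just one component. Formula \eqref{eqn:zZ} gives real limits $r_j$, and Cauchy's estimates give the limits of the derivatives.

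By \eqref{eqn:til} and Lemma~\ref{lem:dom}(ii), a lower half-disc of radius $\asymp m$ centered at $\zeta_j$ is the image of a part of $\D_m$ near $t_j$. Injectivity shows that the $r_j$ are distinct modulo $1$. A translation of time shifts them all equally.
\end{proof}

\subsection{The Poincar\'e map}
Let $\delta=0$. With $x=\epsilon x_1$, $y=\epsilon^2x_2$ and the fast time $t/\epsilon$, the system is
\begin{equation}
x'=y,\qquad y'=-x^3+s(t)-\epsilon^2\alpha x,\qquad t'=\epsilon.
\label{eqn:fast}
\end{equation}
On the two sections $\{y=0,\ x\approx x_\pm\}$ we use the coordinates $(t,E)$, where $E=\frac12y^2+V$. Following half of the cycle gives a \emph{half turn} from one section to the other. For complex data the path is obtained by continuous deformation from the real one.

Let $M$ be the full turn from the section at $x_+$ to itself. It is exact and area-preserving, with area form $(1+O(\epsilon^2))\,dt\wedge dE$ away from the tips. We put
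\[
J=m(1-A^{1/3}),\qquad D:t\mapsto t+2\pi,\qquad P=D^{-1}M^m,
\]
and consider only bounded $J$.

\begin{lem}
\label{lem:turn}
\begin{enumerate}
\item[(i)] Away from the tips, a half turn is $\varphi^{\epsilon/2}+O(\epsilon^2)$ and a full turn is $\varphi^\epsilon+O(\epsilon^3)$.
\item[(ii)] Near a tip, let $z$ be a point of the section at the merging turning point, with $h$ small and $\Im\tilde\zeta<-C$. Its images $z^\pm$ under a forward and a backward half turn satisfy
\begin{align*}
\tilde\zeta(z^\pm)&=\tilde\zeta\pm\tfrac12+O(\epsilon|h|^{-2/3}),\\
J(z^\pm)&=J-\frac{m\epsilon\Theta_j}{3\lambda_j}\Big(\pm\tfrac12\log\tilde\zeta-\int_{\tilde\zeta}^{\tilde\zeta\pm1/2}\log u\,du\Big)+O(\epsilon|h|^{-2/3}).
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
(i) Treat the function $s(\cdot)$ as independent of $\epsilon$. A half turn is a holonomy along a compact regular path, so it is holomorphic in $(t,E,\epsilon)$. From $E'=-\epsilon\dot sx-\epsilon^2\alpha xy$ we see that it is $\id+\frac\epsilon2Y+O(\epsilon^2)$. Reversing the fast time and the signs of $y$ and $\epsilon$ preserves \eqref{eqn:fast}. So a full turn satisfies $M_{-\epsilon}=M_\epsilon^{-1}$. This identity forces its second-order term to be that of $\varphi^\epsilon$.

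(ii) The Morse lemma gives coordinates $(u,v)$ near $(x_c,0)$, holomorphic in $t$, with $h=uv$ and $y=(u+v)/\sqrt2$. In these coordinates
\[
u'=\tilde\lambda(u,v,t)u+O(\epsilon),\qquad h'=-\epsilon\dot s\,(x-x_c)-\epsilon^2\alpha xy=O\big(\epsilon(|u|+|v|)\big),
\]
where $\tilde\lambda(0,0,t)=\lambda$. The forward half turn starts at $u^2=-h$. Use $\log u$ as the independent variable, along a segment ending at a fixed small value of $u$. As $\arg h$ is bounded, we have $|v|=O(|u|)$ and $|h|^{1/2}=O(|u|)$ on this segment. Also $|h|\asymp\epsilon|\tilde\zeta|$, so $|u|\gg\epsilon$.

Consequently $h$ deviates from its initial value by $O(\epsilon|u|)$, $v$ from its frozen value by $O(\epsilon)$, and $t$ by $O(\epsilon|\log h|)$. Hence $dt/d\log u$ and $dh/d\log u$ differ from their frozen values by $O(\epsilon^2(|u|^{-1}+|\log h|))$. Integrate, and add the remaining regular part of the path. The backward half turn is treated in the same way. In the coordinates $(t,h)$ we get
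\[
z^\pm=z\pm\tfrac\epsilon2Y(z)+O(\epsilon^2|h|^{-1/2}).
\]

Now compare $z^\pm$ with $\varphi^{\pm\epsilon/2}(z)$, whose coordinates are $(\tilde\zeta\pm\frac12,J)$. By \eqref{eqn:node} and \eqref{eqn:til}, the derivatives of $\Theta$ and of $T+\lambda_j^{-1}\log\tilde\zeta$ along the flow are $O(|\log h|^2)$. So the $h$-coordinates differ by $O(\epsilon^2|h|^{-1/2})$. The $t$-coordinates differ by $-\epsilon/\lambda_j$ times the bracket in the statement, up to $O(\epsilon^2|h|^{-1/2})$. It remains to use
\[
dA=-\Theta\,dt+O(|\log h|)\,dh,\qquad \epsilon\,d\tilde\zeta=O(h)\,dt+O(1)\,dh,
\]
together with $dJ=-\frac m3(1+O(\epsilon))\,dA$.
\end{proof}

For $\ell\in\Cset$ let $S_\ell(\zeta,J)=(\zeta+\ell J,J)$.

\begin{prop}
\label{prop:lim}
Along some sequence $m\to\infty$, the maps $M$ form a resonant sequence in the coordinates $(\zeta(t),J)$, with $q=m$. The limit maps are $M_*=(\zeta+1,J)$ and
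\begin{equation}
P_*=S_{1-r_0-r_{4N}}K_{4N}S_{r_{4N}-r_{4N-1}}\cdots K_2S_{r_2-r_1}K_1S_{r_0+r_1},
\label{eqn:Pstar}
\end{equation}
where $r_0\in\Cset$ and
\[
K_j(\zeta,J)=\big(\zeta,\ J+\kappa_j\log(1-a_jX)\big),\qquad \kappa_j=-\frac{2\pi iN}{3T_0\lambda_j},\qquad \max_j|a_j|=1.
\]
\end{prop}

\begin{proof}
By reality we may consider only heights $b\ge0$. Let $\zeta(t_b)=ib$, and put
\[
\hat\zeta=ib+\zeta(t;m-J)-\zeta(t_b;m-J).
\]
By \eqref{eqn:hom}, passing from the level $A=1$ to the level $J$ amounts to replacing $m$ by $m-J$. So in the coordinates $(\hat\zeta,J)$, the map $\varphi^\epsilon$ is $(\hat\zeta+1,J)$ and $D$ is $(\hat\zeta+m-J+o(1),J)$. For $t-t_b=O(\epsilon)$ we have $\hat\zeta=\zeta+o(1)$. This gives the assertions on $M$ and on the area form.

The tips matter only when $R-b=O(m)$. By \eqref{eqn:zZ} and Cauchy's estimates, the $j$th tip then lies at $\hat\zeta=\zeta_j+O(1)$. For $R-b=O(1)$ it lies at
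\[
\hat\zeta=\zeta_j-(r_0+r_j)J+o(1),
\]
with $r_0$ independent of $j$.

Follow an orbit through $m$ turns, and fix a small $d>0$. Outside the zones $|h|\le d$, Lemma~\ref{lem:turn}(i) gives a total error $O_d(\epsilon)$ in $(\hat\zeta,J)$. Inside a zone, group the half turns in pairs $z^-\mapsto z\mapsto z^+$. At most one half turn is left over at each end, where (i) applies. For $C$ large, $z$ is a holomorphic function of $z^-$ by Rouch\'e's theorem. Each pair increases $\tilde\zeta$ by $1$, and increases $J$ by $(\kappa_j+o(1))G(\tilde\zeta)$, where
\[
G(u)=\log u-\int_{u-1/2}^{u+1/2}\log u'\,du'=O(u^{-2}).
\]
The errors add up to $O\big(\sum_{1\le k\le Cd/\epsilon}\epsilon(\epsilon k)^{-2/3}\big)=O(d^{1/3})$. By induction along the orbit, $J$ and the change of height stay bounded, so these estimates apply throughout. Finally,
\[
\sum_{k\in\Zset}G(u+k)=\log(1-e^{-2\pi iu})\qquad(\Im u<-1),
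\]
because both sides vanish as $\Im u\to-\infty$ and have derivative $\pi\cot\pi u-\pi i$.

Let $m\to\infty$ and then $d\to0$. If $R-b\to\infty$, the kicks vanish and we obtain (R1). If $R-b$ is bounded, we obtain \eqref{eqn:Pstar} along a subsequence, with
\[
a_j=\lim a_j(m),\qquad a_j(m)=\pm e^{2\pi i(\zeta_j-iR)}.
\]
The sign depends only on which turning point merges. So (R2) holds with $c=-\sum\kappa_ja_j$, provided this sum is nonzero.

By Lemma~\ref{lem:strip}, $a_j(m+k)=a_j(m)e^{2\pi ikr_j}+o(1)$ up to a common factor of modulus $1$. The Vandermonde matrix $(e^{2\pi ikr_j})_{0\le k<4N}$ is invertible. Hence, among any $4N$ consecutive large integers, there is an $m$ for which $|\sum\kappa_ja_j(m)|$ exceeds a fixed positive constant. We choose the sequence from these integers.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Suppose that the theorem is false. Orbits with $|J|<1$ have $H\asymp m^4$. So for large $m$ the map $M$, restricted to $|J|<1$, has no transverse homoclinic orbit. Apply Proposition~\ref{prop:crit} to the sequence of Proposition~\ref{prop:lim}.

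The map $P$ acts on $\C$ by $F(\zeta)=\zeta+w(\zeta)$. The limit $w_*$ is $2$-periodic, so it is a holomorphic function of $z=e^{-\pi i\zeta}$ with a simple zero at $z=0$. Thus $P_*$ acts on the limit curve by a parabolic germ $F_*(z)=ze^{-\pi iw_*}$ as in Section~\ref{sec:par}.

\subsection{The horn maps}
Omit from \eqref{eqn:Pstar} the kicks with $a_j=0$. Along an orbit of $P_*$, let $(X_k,J_{k-1})$ be the value of $(a_jX,J)$ just before the $k$th remaining kick. Then
\begin{equation}
J_k=J_{k-1}+\kappa_k\log(1-X_k),\qquad X_{k+1}=c_kX_ke^{-2\pi i\ell_kJ_k}.
\label{eqn:rec}
\end{equation}
The coefficients are periodic in $k$, say with period $r$, and $c_k\ne0$, $\ell_k>0$. By \eqref{eqn:nonreal},
\begin{equation}
\nu_k:=-2\pi i\ell_k\kappa_k\notin\Rset.
\label{eqn:nu}
\end{equation}

A \emph{confined singularity} of length $n-k\geq1$ is a solution $(X_i,J_{i-1})_{k\le i\le n}$ of \eqref{eqn:rec}, with any branches of the logarithm, that has the following properties. It is holomorphic along a half-open segment $[\tau_1,\tau_0)\subset\Cset$, on which $X_i\ne0,1$ for $i<n$. The pairs with $i=k$ and $i=n$ extend holomorphically to $\tau_0$, and $X_k(\tau_0)=1$.

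\begin{lem}
\label{lem:conf}
There is no confined singularity.
\end{lem}

\begin{proof}
Take one of minimal length. Since $J_k$ is unbounded near $\tau_0$, we have $n>k+1$. Put $u=\log(\tau-\tau_0)$, and let $l\geq1$ be the order of the zero of $1-X_k$. The pairs with indices $k+1$ and $n$ are holomorphic on a left half-plane in $u$. There
\[
X_{k+1}=\exp\big(l\nu_ku+\psi(e^u)\big),
\]
with $\psi$ holomorphic at $0$. By \eqref{eqn:nu}, the points $2\pi ij/(l\nu_k)$, $j\in\Zset$, go arbitrarily far to the left. So Rouch\'e's theorem gives a point $u_1$ of the half-plane with $X_{k+1}(u_1)=1$.

Join a point of the original segment to $u_1$ by a straight segment in the $u$-plane, and continue the solution along it. There is a first point $u'$ at which continuation with $X_i\ne1$ for all $k<i<n$ fails. By \eqref{eqn:rec}, for some $k<i<n$ the $i$th pair is holomorphic at $u'$ and $X_i(u')=1$. The $n$th pair is also holomorphic at $u'$. This is a shorter confined singularity, a contradiction.
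\end{proof}

\begin{lem}
\label{lem:horn}
Neither horn map of $F_*$ is a translation.
\end{lem}

\begin{proof}
Suppose that the lower horn map is a translation; the other case is the same. After a shift of $\tau$, the maps $\Psi^\pm$ patch to one function on $\{\Im\tau<-C\}\cup\{|\Re\tau|>C\}$. This gives a nonconstant solution of \eqref{eqn:rec} on $\Im\tau<-C$ with $X_{k+r}(\tau)=X_k(\tau+1)$. Given any disc, the pairs with $|k|$ large continue holomorphically to it, with $X_k\neq0,1$.

Let $\Im\tau<b$ be the largest half-plane to which the whole solution continues with all $X_k\ne0,1$. By Picard's theorem $b<\infty$. By periodicity and compactness, continuation fails at some point $\tau_0$ of height $b$. Going forward from very negative indices, we find $k$ such that the $k$th pair is holomorphic at $\tau_0$ and $X_k(\tau_0)=1$. The $n$th pair is holomorphic at $\tau_0$ for large $n$. This contradicts Lemma~\ref{lem:conf}.
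\end{proof}

\subsection{The transition along the real separatrix}
Let $\hat\C$ be the annulus obtained from $\C$ by identifying points under $M^2$. The map $F$ is injective on it. It has a source $O_0$ and a sink $O_1$, with multipliers $e^{\pm\mu}$, where $\mu\sim\pi\eta\to0$.

Let $\phi_0,\phi_1$ be linearizing coordinates at these points, positive on the real arc from $O_0$ to $O_1$. Put $\tau^u=\mu^{-1}\log\phi_0$ and $\tau^s=-\mu^{-1}\log\phi_1$. On that arc $\tau^s=\chi(\tau^u)$, where $\chi$ is the lift of an analytic circle diffeomorphism. Write
\[
\chi'(\tau)=1+\sum_{k\ne0}\gamma_ke^{-2\pi ik\tau},\qquad\gamma_{-k}=\bar\gamma_k.
\]
The next lemma is a variant of Glutsyuk's confluence theorem \cite{Gl01}.

\begin{lem}
\label{lem:chi}
Along a subsequence there are constants $C$ and $k_0\ge1$, and numbers $R'\ge C^{-1}\mu^{-1}$, such that
\[
|\gamma_k|\le Ce^{-2\pi kR'}\quad(k\geq1),\qquad |\gamma_{k_0}|\ge C^{-1}e^{-2\pi k_0R'}.
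\]
\end{lem}

\begin{proof}
Let $U\Subset\hat\C$ be the part where $|\Im\zeta|<R-L'$. The constant $L'$ is chosen so large that the upper end of $U$ corresponds to a small disc for $F_*$. The function $\phi_0$ extends injectively to the set $B$ of points whose backward orbits stay in $U$ and tend to $O_0$.

\emph{Step 1.} We show that each compact subset of the repelling petal of $F_*$ lies in $B$ for large $m$. Call a point \emph{ascending} if $|\arg w-\pi/2|\le\pi/4$ there. A bounded number of backward iterates makes the points of the compact set ascending, and puts them as far below height $R$ as we wish.

For the flow $\dot\zeta=v=c'e^{-\pi i\zeta}$, the quantity $1/v$ moves with velocity $\pi i$. So the backward orbit of an ascending point descends, and $|\arg v-\pi/2|$ decreases strictly unless it is zero. By Proposition~\ref{prop:crit}(ii) and compactness, there is a constant $b_1$ with the following property for large $m$. The backward $F$-orbit of an ascending point of height $b\in[b_1,R-b_1]$ descends to height $b-1$, where it is again ascending.

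Repeating this, we reach an ascending point of height about $b_1$. From there the orbit follows $\dot\zeta=\sin\pi\zeta$ backward to $O_0$, by Proposition~\ref{prop:crit}(i). The same argument applies to the attracting petal and $O_1$.

\emph{Step 2.} Fix $\tau_0$ far to the left. Let $\phi=\phi_0\circ\Psi^-$, and put
\[
\Phi=\frac{\phi/\phi(\tau_0)-1}{e^\mu-1}.
\]
By Step~1 these functions are univalent on sets exhausting a left half-plane. They satisfy $\Phi(\tau_0)=0$ and $\Phi(\tau+1+o(1))=e^\mu\Phi(\tau)+1$. So they form a normal family. Any limit is univalent and commutes with $\tau\mapsto\tau+1$. It therefore extends to an injective entire function, and equals $\tau-\tau_0$. Hence, up to additive constants, $\tau^u\to(\Psi^-)^{-1}$ on the repelling petal. Likewise $\tau^s\to(\Psi^+)^{-1}$ on the attracting petal.

\emph{Step 3.} Define $\Psi(\tau)=\phi_0^{-1}(e^{\mu\tau})$ for $\Re\tau\ll0$. Extend it by $\Psi(\tau+1)=F(\Psi(\tau))$ as long as the orbit stays in $U$. Let $|\Im\tau|<R'$ be the largest strip on which it always stays in $U$. Comparison with $\dot\zeta=\sin\pi\zeta$, for which $\tan(\pi\zeta/2)$ is a linearizing coordinate, gives $R'\ge1/\mu$. Since $U$ is hyperbolic, $R'<\infty$.

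For real $\tau$ we have $\Psi(\tau+k)\to O_1$ as $k\to\infty$. By Vitali's theorem this holds on the whole strip. As $F$ is injective, $\Psi\ne O_1$. So $\chi=\tau^s\circ\Psi$ is holomorphic on the strip.

Some orbit with $R'\le|\Im\tau|\le R'+1$ leaves $U$. By symmetry we may assume that it leaves through the upper end. Let $\Psi(\sigma)$ be its last point in $U$. Along a subsequence, $\Psi(\sigma)$ converges to a point $z\ne0$ whose backward $F_*$-orbit stays in the disc, and so enters the repelling petal. By Step~2, $\Psi(\sigma+\tau)\to\Psi^-(\tau_1+\tau)$ on a left half-plane, for some $\tau_1$.

For large $|\Im\tau|$ the limit orbit stays in the disc and enters the attracting petal. By Step~2 again, $\chi'(\sigma+\tau)\to\chi_*'(\tau_1+\tau)$ on a half-plane facing the real axis. By Lemma~\ref{lem:horn}, $\chi_*'-1$ is not zero, and it decays at the end of this half-plane. Decrease $R'$ by a constant and compute the Fourier coefficients on the line $|\Im\tau|=R'$. This gives both estimates.
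\end{proof}

\subsection{The secondary resonance}
We now compute the return map near the real separatrix, as in \cite{KK22}. For the moment $m$ is fixed.

Take coordinates \eqref{eqn:moser} at $O_0$, and transport them to $O_1$ by $M$. Choose the signs so that the arc leaves $O_0$ along $\xi_1>0$ and reaches $O_1$ along $\xi_2>0$. Put
\[
\tau^u=\frac{\log\xi_1}{\mu(I)},\qquad\tau^s=-\frac{\log\xi_2}{\mu(I)},\qquad\E=\int_0^I\mu(I')\,dI'.
\]
On the separatrix, $\tau^u$ and $\tau^s$ are coordinates of the kind used above. Both $(\tau^u,\E)$ and $(\tau^s,\E)$ are canonical, and in both $P$ is the unit translation.

The transition along the arc preserves area and the line $\E=0$. So it has the form
\[
(\tau,\E)\mapsto\big(\chi(\tau)+O(\E),\ \E/\chi'(\tau)+O(\E^2)\big).
\]
The passage by the saddle is $\tau^u=\tau^s+\log I/\mu(I)$. Put $\E=\mu e^{y-k\mu}$ and take $\tau$ modulo $1$. As the integer $k$ tends to infinity, the return map converges in $C^1$ on compact sets to
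\begin{equation}
\hat M(\tau,y)=\Big(\chi(\tau)+\frac{y'}{\mu},\ y'\Big),\qquad y'=y-\log\chi'(\tau).
\label{eqn:ret}
\end{equation}
This map preserves $e^yd\tau\wedge dy$ and is exact. Each step of the return map is a positive iterate of $M$ on the annulus. A transverse homoclinic orbit of $\hat M$ would persist for large $k$ and give one of $M$. Hence $\hat M$ has none.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $R''$ by $\max_{k\ge1}|\gamma_k|e^{2\pi kR''}=\mu$. By Lemma~\ref{lem:chi},
\[
C^{-1}e^{-2\pi k_0(R'-R'')}\le\mu\le Ce^{-2\pi(R'-R'')}.
\]
So $R'-R''\to\infty$, while $R'-R''=O(|\log\mu|)$ and hence $R''\to\infty$. For $k>k_0$,
\[
\mu^{-1}|\gamma_k|e^{2\pi kR''}\le C^2e^{-2\pi(k-k_0)(R'-R'')}.
\]
Therefore, along a subsequence,
\[
\mu^{-1}\log\chi'(\tau+iR'')\to\Pi(e^{-2\pi i\tau})\quad\text{on }\Cset,
\]
where $\Pi$ is a nonzero polynomial with $\Pi(0)=0$. Also $\mu^{-1}\log\chi'(\tau+ib)\to0$ whenever $R''-|b|\to\infty$.

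Let $\Pi_qu^q$ be the lowest term of $\Pi(u)$, and let $\chi_0$ be the mean of $\chi-\id$. Introduce coordinates by
\[
\zeta=q\tau,\qquad y/\mu=-\chi_0+1/q+J/q^2.
\]
Then \eqref{eqn:ret} becomes
\[
J'=J-q^2\mu^{-1}\log\chi'(\zeta/q),\qquad\zeta'=\zeta+1+J'/q+O(\mu),
\]
and the deck transformation is $\hat D:\zeta\mapsto\zeta+q$. Thus the maps $\hat M$ form a resonant sequence, with $R=qR''$, $\varkappa=1/q$ and $c=-q^3\Pi_q$. The limit $\hat M_*$ is given by
\[
J'=J-q^2\Pi(e^{-2\pi i\zeta/q}),\qquad\zeta'=\zeta+1+J'/q.
\]
In the variables $(z,J)$, where $z=e^{-\pi i\zeta/q}$, both $\hat M_*$ and $\hat P_*=\hat D^{-1}\hat M_*^q$ are automorphisms of $\Cset^2$.

Apply Proposition~\ref{prop:crit} to this sequence, with $K=2q+3$. The limit curve is invariant under $\hat P_*$ and $\hat M_*^2$, hence under $\hat D^2$. So it is the graph of a holomorphic function of $z$, and it extends to a smooth germ at the origin. The map $\hat P_*$ acts on this germ by $z\mapsto ze^{-\pi iw_*/q}$, where $|w_*|\asymp|z|^q$. This map has multiplier $1$ and is not the identity, which contradicts Lemma~\ref{lem:ush}.
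\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The transverse homoclinic orbit persists for small $|\delta|$. The Smale--Birkhoff theorem \cite{GH83} then gives a horseshoe $\Gamma$. For the rest we adapt the argument of Moser \cite{M73}.

An analytic function that vanishes on $\Gamma$ near one of its points vanishes identically. Indeed, it vanishes on each local unstable leaf, since the leaf contains a Cantor set of orbits of $\Gamma$, and these leaves accumulate.

Let $Q$ be a meromorphic first integral, let $W$ be a meromorphic commuting field, and let $W_0$ be the field of \eqref{eqn:sys}. At a hyperbolic periodic point where $Q$ and $W$ are analytic, both $dQ$ and $W$ are invariant under the linearized period map. So $dQ=0$ and $W\wedge W_0=0$ there. Periodic points are dense in $\Gamma$. Clearing denominators, we conclude that $dQ\equiv0$ and $W\wedge W_0\equiv0$. Thus $W=Q_1W_0$, where $Q_1$ is a first integral and hence constant.
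\end{proof}

\section{Examples}

\subsection{The double-well oscillator}
Consider
\begin{equation}
\dot x_1=x_2,\qquad\dot x_2=x_1-x_1^3+\beta\cos\omega t-\delta x_2,
\label{eqn:ex1}
\end{equation}
which is studied for small $\beta$ and $\delta$ in \cite{H79,Y22}. Taking $\alpha=-1$ in Corollary~\ref{cor:main}, we obtain the following.

\begin{prop}
For every $\beta\ne0$ and $\omega>0$ there is $\delta_0>0$ such that, for each fixed $|\delta|<\delta_0$, the system \eqref{eqn:ex1} has a horseshoe and is not real-meromorphically integrable.
\end{prop}

The horseshoe is not the one detected by the Melnikov function. In particular, we do not need the saddle at the origin to persist under the forcing.

\subsection{The single-well oscillator}
Consider
\begin{equation}
\ddot x+\alpha x+x^3=f(\omega t),\qquad\alpha\ge0.
\label{eqn:ex2}
\end{equation}
The unforced system has no homoclinic orbit, so the homoclinic Melnikov method does not apply for any amplitude. There are invariant tori at arbitrarily high energies, and all solutions are bounded \cite{DZ87,Mo76}. Theorem~\ref{thm:main} shows that these tori never fill a neighborhood of infinity.

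\begin{prop}
Under assumption {\rm(A)}, every region $H>H_0$ contains a horseshoe of \eqref{eqn:ex2} and carries no nonconstant real-meromorphic first integral.
\end{prop}

\end{document}
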